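\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eop}{\hfill$\blacksquare$}

\begin{document}

\title{Uniqueness of Recursive Preferences on the Maximal Domain of Consumption Plans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When consumption is unbounded, the equation defining recursive utility typically has many solutions. Existing results restore uniqueness by restricting both the consumption process and the class of solutions. We show that the preference is unique without such restrictions. For Epstein--Zin preferences with non-unit elasticity of intertemporal substitution and any risk aversion, exactly one monotone utility function solves the recursion and is finite and positive at every plan at which some solution is. No Markov, growth, continuity or transversality assumption is needed. A parallel theorem holds at unit elasticity, and both extend to smooth ambiguity. Under multiple priors or disappointment aversion with risk aversion above one, the preference is unique when the elasticity exceeds one, but there is a continuum of preferences when it is below one. In applications, the results determine which solution is the agent's utility in models of long-run risk, rare disasters and parameter learning. In the last of these, several Markov solutions satisfy the transversality condition.
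\end{abstract}

\section{Introduction}

A recursive preference is specified by a discount factor, an elasticity of intertemporal substitution (EIS) and a certainty equivalent. Since Epstein and Zin~\cite{EZ}, these primitives have been used as if they determined a ranking of consumption plans. What they directly determine is an equation. If the equation has several solutions, two researchers with the same calibration may reach different conclusions about welfare and prices.

With unbounded consumption this possibility is real. Christensen~\cite{Christensen} finds two Markov solutions in a rare-disaster model, and Montrucchio and Stanca~\cite{MS} find two in the long-run risk model. The usual response is to fix one consumption process, restrict its growth or its tails, and prove uniqueness among solutions that are comparable to consumption or have thin tails. This leaves two questions open. Why should the agent's utility belong to the chosen class? And what is her utility when the restrictions fail?

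This paper answers both questions by treating all consumption plans at once. A utility function selects one solution for each plan. We ask that the selection be \emph{monotone}: more consumption at every date and history is not worse. We also ask that it be \emph{nondegenerate}: utility is finite and positive at every plan at which this is possible. Our main result is that these two requirements leave exactly one utility function, the limit of the finite-horizon utilities.

The result covers Epstein--Zin preferences with any non-unit EIS and any risk aversion. The only restriction on a plan is that next period's consumption has a finite and positive certainty equivalent. Continuity at infinity, homotheticity and the Markov form of the solution are conclusions of the theorem. At unit EIS we prove uniqueness on a domain defined by finiteness of gains and losses, among utility functions that do not depend on how shocks are labelled.

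The hardest case is the one most used in macro-finance, in which the EIS and risk aversion both exceed one. There, additional solutions need not be bubbles, and the transversality condition does not remove them. We show that any additional solution can be exposed by raising consumption on suitable distant events. The resulting plan has finite utility, yet every monotone utility function that agrees with the additional solution must assign it infinite value. The argument works for a class of certainty equivalents that includes smooth ambiguity, multiple priors and disappointment aversion.

Uniqueness is not a formal consequence of the two requirements. When the EIS is below one we give a necessary and sufficient condition for it, and the condition fails under multiple priors. Table~\ref{tab} summarizes the results for risk aversion above one.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
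\hline
Certainty equivalent & $\mathrm{EIS}<1$ & $\mathrm{EIS}=1$ & $\mathrm{EIS}>1$\\ \hline
Kreps--Porteus (Epstein--Zin) & unique & unique & unique\\
Smooth ambiguity aversion & unique & unique & unique\\
Multiple priors & continuum & not treated & unique\\
Disappointment aversion & continuum & not treated & unique\\ \hline
\end{tabular}
\caption{Monotone nondegenerate utility functions when $\mathrm{RRA}>1$. The middle column also assumes law invariance.}
\label{tab}
\end{table}

Section~\ref{sec:prelim} sets up the framework, and Section~\ref{sec:main} states the theorems. Section~\ref{sec:app} contains the applications, and Section~\ref{sec:conc} lists what remains open. Proofs are in Appendix~\ref{app}. The Supplemental Appendix verifies the examples and treats unit risk aversion.

\paragraph{Related literature.}
Epstein and Zin~\cite{EZ} and Marinacci and Montrucchio~\cite{MM} work under almost sure bounds on the growth of consumption. Borovi\v{c}ka and Stachurski~\cite{BS} give an exact test for existence and uniqueness on compact state spaces. Unbounded Markov states are studied by Hansen and Scheinkman~\cite{HS}, Christensen~\cite{Christensen}, and Pohl, Schmedders and Wilms~\cite{PSW}. Our starting point is Montrucchio and Stanca~\cite{MS}, who allow general certainty equivalents and prove uniqueness among processes comparable to consumption, under uniform bounds on certainty-equivalent growth. Their non-unit EIS results and ours are complementary: their existence conditions are tests for a plan to lie in our domain.

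A second literature studies the recursion as an equation for a whole utility function. Streufert~\cite{Streufert} and Ozaki and Streufert~\cite{OS} assume biconvergence, which makes the distant future negligible. Without such an assumption, Becker and Rinc\'on-Zapatero~\cite{BRZ} argue for the least fixed point. Bloise, Le Van and Vailakis~\cite{BLV} trace multiple values in dynamic programming to multiple utility functions, and argue for the greatest fixed point of the Bellman operator. These papers allow more general aggregators than we do. For CES aggregators, our uniqueness theorems derive the extremal solution from two ordinal properties of the preference. Utility bubbles in continuous time are discussed by Herdegen, Hobson and Jerome~\cite{HHJ}.

Several of our tools are borrowed. The use of St.~Petersburg lotteries to bound a utility function goes back to Menger~\cite{Menger}. Adding up small perturbations to contradict finiteness is the standard proof that positive functionals on Banach lattices are continuous \cite[Ch.~9]{AB}. The use of concavity to identify comparable fixed points is familiar from \cite{MM,MS}, and utility-distorted probabilities from \cite{HS,Christensen}. Finally, the high-EIS recursion resembles the survival equation of a branching process, whose multiple solutions are studied in \cite{BBHZ}. This analogy suggested Lemma~\ref{lem:loc} and the learning example.

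\section{Mathematical preliminaries}\label{sec:prelim}

\paragraph{Consumption plans.}
In each period a shock is drawn from an uncountable standard Borel space $S$. A history of length $t$ is an element $h\in S^{t}$. A \emph{plan} is a sequence $C=(C_t)_{t\ge0}$ of Borel functions $C_t:S^t\to(0,\infty)$. Its \emph{continuation} after $h\in S^t$ is the plan $C^h$ with $C^h_k(h')=C_{t+k}(h,h')$. Inequalities between plans hold at every date and history. Any sequence of signals with values in Polish spaces can be generated from independent uniform shocks, so the setting includes Markov models, learning models and non-stationary models.

\paragraph{Aggregators.}
Fix $\beta\in(0,1)$ and $r<1$, with $\mathrm{EIS}=1/(1-r)$. Let
\[
W(x,z)=\big((1-\beta)x^r+\beta z^r\big)^{1/r}\quad(r\ne0),\qquad W(x,z)=x^{1-\beta}z^\beta\quad(r=0).
\]
Powers and $W(x,\cdot)$ are extended to $[0,\infty]$ by continuity, and $\infty\cdot0=0$.

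\paragraph{Certainty equivalents.}
For Borel $X:S\to[0,\infty]$ we consider
\begin{equation}\label{eq:M}
\M(X)=\cE(X^a)^{1/a},\qquad \cE(f)=\sup_{j\in\mathbb N}\int f\,dP_j ,
\end{equation}
where $a\neq0$ and

\medskip
i) the $P_j$ are finite atomless measures, and $\cE(1)=1$;

ii) if $f_n\downarrow f$ and $\cE(f_1)<\infty$, then $\cE(f_n)\downarrow\cE(f)$.
\medskip

\noindent For a function on $S^{t+1}$, the symbols $\M_t$ and $\cE_t$ mean that the operator acts on the last shock. The result is a Borel function on $S^t$.

The following examples satisfy these assumptions (see Appendix~\ref{app:ex}). In each, relative risk aversion is $\mathrm{RRA}=1-s$.
\begin{itemize}
\item \emph{Kreps--Porteus}: $\M(X)=(\E X^s)^{1/s}$ under an atomless probability, with $a=s\neq0$. This gives Epstein--Zin preferences.
\item \emph{Smooth ambiguity} \cite{JM}: $S=[0,1]^2$, the first coordinate selects a model, and
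\begin{equation}\label{eq:smooth}
\M(X)=\Big(\int_0^1\Big(\int_0^1X(\xi,\xi')^s\,d\xi'\Big)^{\eta/s}d\xi\Big)^{1/\eta}.
\end{equation}
Here $s$ and $\eta$ have the same sign, and $a$ is the one closer to zero. The case $\eta=s$ is Kreps--Porteus.
\item \emph{Multiple priors} \cite{ES}: $\M(X)=\inf_{P\in\mathcal P}(\E_PX^s)^{1/s}$, with $a=s<0$. The priors are atomless. Either there are finitely many, or their densities with respect to one probability lie between two positive constants.
\item \emph{Disappointment aversion} \cite{Gul} with a power index, $a=s<0$.
\end{itemize}

\paragraph{Recursive utility.}
A \emph{solution for $C$} is a sequence of Borel functions $U_t:S^t\to[0,\infty]$ such that
\begin{equation}\label{eq:rec}
U_t=W\big(C_t,\M_t(U_{t+1})\big)\qquad\text{for all }t.
\end{equation}

\begin{definition}
Consider a set of plans closed under continuation. A \emph{utility function} on it is a map $V$ into $[0,\infty]$ such that, for each plan $C$ in the set, $U_t(h)=V(C^h)$ is a solution for $C$. It is \emph{monotone} if $C\le C'$ implies $V(C)\le V(C')$.\footnote{This is much weaker than the monotonicity axiom of Bommier, Kochov and Le Grand~\cite{BKL}, which compares lifetime utilities path by path and which Epstein--Zin preferences generally violate.}
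\end{definition}

\section{Existence and uniqueness}\label{sec:main}

Except in Section~\ref{sec:unit}, let $r\ne0$. Utility functions are defined on the set $\cC$ of all plans such that $0<\M_t(C_{t+1})<\infty$ at every history. Let $U^{(n)}(C)$ be the date-$0$ value obtained by solving \eqref{eq:rec} backward from the terminal condition $U_n^r=0$. The next fact is standard.

\begin{proposition}\label{prop:exist}
The limit $U^*(C)=\lim_nU^{(n)}(C)$ exists and defines a monotone, positively homogeneous utility function on $\cC$. Every solution $U$ for $C$ satisfies $U_t(h)^r\ge U^*(C^h)^r$. Consequently
\[
\D:=\{C\in\cC:\text{some solution for $C$ has }0<U_0<\infty\}
\]
is the set on which $0<U^*<\infty$.
\end{proposition}

We call $\D$ the \emph{maximal domain}. Outside it, every utility function equals $\infty$ if $r>0$ and $0$ if $r<0$.

\begin{definition}
A utility function $V$ on $\cC$ is \emph{nondegenerate} if $0<V(C)<\infty$ for every $C\in\D$.
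\end{definition}

Nondegeneracy is an ordinal property. By \eqref{eq:rec}, we have $0<V(C)<\infty$ exactly when an increase in $C_0$ makes the agent strictly better off. The requirement is therefore that current consumption matters whenever the recursion allows it to matter.

The analysis depends on the sign of
\[
\theta=a/r .
\]
The headings below refer to the leading case $a<0$, in which $\theta<0$ means $\mathrm{EIS}>1$. The statements hold for either sign of $a$.

\subsection{High EIS: $\theta<0$}

\begin{theorem}\label{thm:high}
Let $\theta<0$. Then $U^*$ is the only monotone nondegenerate utility function.
\end{theorem}

The theorem follows from a statement about a single plan.

\begin{proposition}\label{prop:expose}
Let $\theta<0$ and $C\in\D$, and let $U$ be a solution for $C$ with $U_0\ne U^*(C)$. There are dates $n_1<n_2<\cdots$ and plans $C^0=C,C^1,C^2,\dots$ in $\cC$ such that:
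\begin{enumerate}
\item $C^k$ differs from $C^{k-1}$ only at date $n_k$, and $(C^k)^r\ge(C^{k-1})^r$;
\item the limit plan $\overline C=\lim_kC^k$ belongs to $\D$;
\item if $U^k$ is the solution for $C^k$ that equals $U$ after date $n_k$, then $(U_0^k)^r\to\infty$.
\end{enumerate}
\end{proposition}

To see the idea, take $r>0$. We first show that $U/U^*$ diverges on a set of paths to which the agent's risk-adjusted beliefs give positive probability. We then pay a large bonus, at a distant date, on all other paths. An agent with risk aversion above one gains only a bounded amount from this, because her attention shifts to the paths without a bonus. Those are the paths on which $U$ and $U^*$ disagree most. A second bonus, which has little effect on $U^*$, transmits the disagreement to date $0$. Repeating the operation drives one valuation to infinity while the other stays bounded.

\begin{remark}\label{rem:domain}
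The plan $\overline C$ may have continuations outside $\D$. One may prefer to define $V$ only on the smaller set $\D^\circ$ of plans whose continuations all lie in $\D$. If $C\in\D^\circ$, the plans $C^k$ constructed in the proof are in $\D^\circ$ too. Hence $V=U^*$ on $\D^\circ$, provided $V^r$ is bounded along every monotone sequence along which $(U^*)^r$ is bounded. We do not claim that finiteness on $\D^\circ$ alone is enough when $\theta<0$.
\end{remark}

\subsection{Low EIS: $\theta>0$}

A solution $U$ satisfies the \emph{transversality condition} if
\begin{equation}\label{eq:T}
\beta^n\big[\M_0\M_1\cdots\M_{n-1}(U_n)\big]^r\longrightarrow0 .
\end{equation}
We do not impose \eqref{eq:T} on the unknown utility function. It enters only as a property of $U^*$, and hence of the primitives.

\begin{theorem}\label{thm:low}
Let $\theta>0$.
\begin{enumerate}
\item Every nondegenerate utility function, monotone or not, equals $U^*$ at each plan in $\D$ at which $U^*$ satisfies \eqref{eq:T}.
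\item If $U^*$ violates \eqref{eq:T} at some plan in $\D$, there is a continuum of monotone, positively homogeneous, nondegenerate utility functions.
\item Under Kreps--Porteus and smooth ambiguity, $U^*$ satisfies \eqref{eq:T} on all of $\D$. It is therefore the only nondegenerate utility function.
\end{enumerate}
\end{theorem}

The economics is the reverse of the previous case. For $r<0$, a small chance of a sufficiently bad continuation drives utility to zero. If $V$ were much more pessimistic than $U^*$ along a sequence of plans, then a lottery over those plans would be worthless under $V$ but not under $U^*$. The proof applies without change to finite and positive utility functions on $\D^\circ$.

\subsection{Unit EIS: $r=0$}\label{sec:unit}

Let $\M$ be given by \eqref{eq:smooth} with $s,\eta<0$. The case $s=\eta$ is the recursion of Hansen--Sargent robust control. Positive exponents reduce to negative ones when $C$ and $V$ are replaced by their reciprocals.

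Log utility is unbounded in both directions, so gains and losses must be treated separately. Let $U^+(C)$ be the increasing limit of the finite-horizon utilities of $\max\{C,1\}$ with terminal value $1$. Let $U^*(C)$ be the decreasing limit of the values obtained by solving \eqref{eq:rec} for $C$ backward from $U_n(h)=U^+(C^h)$. This construction from above is in the spirit of Boyd~\cite{Boyd}. Set
\[
\D_0=\{C:\ U^+(C^h)<\infty\text{ and }U^*(C^h)>0\text{ for every history }h\}.
\]

A \emph{relabelling} is a map $\tau(\xi,\xi')=(\tau'\xi,\tau''\xi')$, where $\tau'$ and $\tau''$ are Borel maps of $[0,1]$ that preserve Lebesgue measure. Write $C\circ\tau$ for the plan obtained by applying $\tau$ to every shock. A utility function is \emph{law invariant} if $V(C\circ\tau)=V(C)$ for all $C$ and $\tau$. This is automatic when, as in \cite{EZ}, the objects of choice are temporal lotteries.

\begin{theorem}\label{thm:unit}
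Let $r=0$. Then $U^*$ is the only monotone, law-invariant utility function on $\D_0$ with values in $(0,\infty)$.
\end{theorem}

Together with Appendix~\ref{app:log}, which treats $s=0$, Theorems~\ref{thm:high}, \ref{thm:low} and~\ref{thm:unit} cover every Epstein--Zin specification.

\subsection{Non-uniqueness}

The second alternative in Theorem~\ref{thm:low} occurs for standard preferences.

\begin{proposition}\label{prop:many}
Let $\theta>0$. Suppose there are distinct probabilities $P$ and $P'$ such that $\cE(f)\ge\max\{\int f\,dP,\int f\,dP'\}$ for all $f\ge0$. Then $U^*$ violates \eqref{eq:T} at some plan in $\D$.
\end{proposition}

Thus, when $\mathrm{EIS}<1<\mathrm{RRA}$, two priors are enough to produce a continuum of utility functions, and so is any degree of disappointment aversion. These functions agree on constant plans, so they represent different preferences. The reason is that the agent can fear a different model for each horizon. A catastrophe that happens at most once then keeps a fixed weight at arbitrarily distant dates, and the recursion does not say how to value it.

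\section{Application to macroeconomics}\label{sec:app}

Suppose that the next state $z_{t+1}$ and consumption growth are functions of the current state $z_t$ and the next shock. Then $C^h$ is $C_t$ times a plan that depends only on $z_t$. For $r\neq0$, homogeneity of $U^*$ gives
\[
U^*(C^h)=\varphi(z_t)C_t .
\]
Montrucchio and Stanca~\cite{MS} call such solutions \emph{separable} and propose separability as a way to select among solutions. Under our uniqueness theorems it follows from monotonicity and nondegeneracy. The first application shows that separability alone does not identify the utility.

\subsection{Parameter learning}

Let log consumption growth be i.i.d.\ $N(\mu_i,\sigma^2)$, where $i\in\{1,2\}$ is fixed and unknown. The state is the posterior probability $p_t\in(0,1)$ that $i=1$. This is a simple version of the learning models in \cite{CJL}. Preferences are Epstein--Zin with $s<0<r$. For $x\in[0,1]$ define
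\[
k(x)=\beta^\theta\exp\Big\{s\big(x\mu_1+(1-x)\mu_2\big)+\frac{s^2\sigma^2}{2}-x(1-x)\frac{(\mu_1-\mu_2)^2}{2\sigma^2}\Big\}.
\]

\begin{proposition}\label{prop:learn}
If $k(0)>1$, $k(1)>1$ and $k(1/2)<1$, then there are at least three finite separable solutions, each satisfying \eqref{eq:T}. One is $U^*$, for which $\varphi$ is bounded. For the other two, $\varphi(p)\to\infty$ as $p\to0$ and as $p\to1$, respectively.
\end{proposition}

For example, take the values $\beta=0.975$, $r=1/3$, $s=-1$, $\mu_1=0.02251$, $\mu_2=-0.06785$ and $\sigma=0.03127$ of Ju and Miao~\cite{JM}, with permanent regimes and no ambiguity aversion. Then
\[
\log k(0)\simeq0.144,\qquad\log k(1)\simeq0.054,\qquad\log k(1/2)\simeq-0.945 .
\]
The three solutions give different wealth--consumption ratios $\varphi^r/(1-\beta)$. By Theorem~\ref{thm:high}, only $U^*$ comes from a monotone nondegenerate utility function.

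\subsection{Rare disasters}

For a rare-disaster economy with $r=9/19$ and $s=-2.78$, Montrucchio and Stanca~\cite[Section~4.6]{MS} show that there is exactly one separable solution with $\varphi$ bounded. They leave open whether there are non-separable solutions comparable to consumption. By Proposition~\ref{prop:exist}, $U^*$ lies below their solution. Since $U^*$ is separable, the two coincide. Theorem~\ref{thm:high} then shows that no other solution, of any form, is the value of a monotone nondegenerate utility function.

\subsection{Long-run risk}

Consider the constant-volatility model of Bansal and Yaron~\cite{BY},
\[
\log\frac{C_{t+1}}{C_t}=\mu+x_t+\sigma\varepsilon_{t+1},\qquad x_{t+1}=\rho x_t+\sigma_x\varepsilon'_{t+1},
\]
with $|\rho|<1$ and independent standard normal shocks. For Epstein--Zin preferences with $r=0$ and $s<0$, a log-linear and a log-quadratic solution are given in \cite[Section~4.7]{MS}. Christensen~\cite{Christensen} proves that the first is unique in a thin-tailed class. We can dispense with that class.

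\begin{proposition}\label{prop:BY}
Let $r=0$ and $s=\eta<0$. Then $C\in\D_0$ and $U^*(C^h)=C_te^{A+bx_t}$, where
\[
b=\frac{\beta}{1-\beta\rho},\qquad A=\frac{\beta}{1-\beta}\Big(\mu+\frac s2\big(\sigma^2+b^2\sigma_x^2\big)\Big).
\]
\end{proposition}

By Theorem~\ref{thm:unit}, the log-quadratic solution is not the value of any finite, positive, monotone and law-invariant utility function on $\D_0$.

It is asked in \cite{MS} whether multiplicity also occurs in this model at non-unit EIS. We do not count the solutions of the recursion. However many there are, Theorems~\ref{thm:high} and~\ref{thm:low} show that they create no indeterminacy of preferences, with or without stochastic volatility.

\section{Concluding remarks}\label{sec:conc}

A recursion with many solutions can still define a single preference, because the solutions chosen for different plans must fit together. For Epstein--Zin preferences they fit together in only one way. This justifies the practice of computing utility by backward iteration in models where no uniqueness theorem for the individual recursion is available.

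Some cases remain open. We have not treated multiple priors at unit EIS, or concave certainty equivalents that are not of the form \eqref{eq:M}. Our constructions also use atomless shocks. The consumption process of interest may have finitely many states, but the agent must be able to rank richer plans.

\appendix
\section{Appendix}\label{app}

\subsection{Notation}

For $r\ne0$ put $y=(1-\beta)C^r$, $Y=U^r$ and $\N(f)=\cE(f^\theta)^{1/\theta}$. We also refer to $y$ as a plan. The recursion becomes
\begin{equation}\label{eq:Y}
Y_t=y_t+\beta\N_t(Y_{t+1}),
\end{equation}
and $C\in\cC$ means that $\cE_t(y_{t+1}^\theta)<\infty$ everywhere. A utility function $V$ is monotone exactly when $V^r$ is increasing in $y$.

The operator $\N$ is monotone and positively homogeneous, and $\N(1)=1$. Moreover,
\begin{equation}\label{eq:cont}
y_{t+1}\le f_n\uparrow f\quad\Longrightarrow\quad\N_t(f_n)\uparrow\N_t(f).
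\end{equation}
This follows from monotone convergence if $\theta>0$ and from (ii) if $\theta<0$.

For Borel $X:S^n\to[0,\infty]$, the \emph{backward solution} from $X$ is given by $X_n=X$ and $X_t=y_t+\beta\N_t(X_{t+1})$ for $t<n$. Write
\[
F_n(X)=X_0,\qquad G_n(X)=\beta^n\N_0\cdots\N_{n-1}(X).
\]
Then $F_n\ge G_n$, and $F_n(\lambda X)\le\lambda F_n(X)$ for $\lambda\ge1$. Every solution satisfies $F_n(Y_n)=Y_0$. Condition \eqref{eq:T} reads $G_n(Y_n)\to0$.

\begin{lemma}\label{lem:div}
Let $f\ge0$ be Borel on $S^{t+1}$ and let $c$ be Borel on $S^t$, with $0\le c\le\cE_t(f)<\infty$. Then $\cE_t(f\one_A)=c$ for some Borel $A\subseteq S^{t+1}$.
\end{lemma}

\noindent\textbf{Proof.} Let $\zeta:S\to[0,1)$ be a Borel injection. Its level sets are null for every $P_j$. The map $x\mapsto\cE(f(h,\cdot)\one_{\{\zeta<x\}})$ is left-continuous by monotone convergence and right-continuous by (ii). On $[0,1]$ it increases from $0$ to $\cE_t(f)(h)$. Let $x(h)$ be the first point at which it equals $c(h)$. The function $x(\cdot)$ is Borel, since $\{h:x(h)\le x\}=\{\cE_t(f\one_{\{\zeta<x\}})\ge c\}$. Take $A=\{(h,\xi):\zeta(\xi)<x(h)\}$.\eop

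\subsection{Proofs}

\subsubsection{Proof of Proposition~\ref{prop:exist}}

The backward solutions from $0$ at date $n$ increase with $n$. Call the limit $(J_t)$, and write $J(y)=J_0$, so that $J_t(h)=J(y^h)$. By \eqref{eq:cont}, $J$ solves \eqref{eq:Y}. Every solution dominates each backward solution from $0$, and hence dominates $J$. Monotonicity and homogeneity pass to the limit. Finally $(U^*)^r=J\ge y_0>0$, so $\D=\{J<\infty\}$.\eop

\subsubsection{Proof of Proposition~\ref{prop:expose}}

Throughout, $\theta<0$ and $\alpha=-\theta$. Suppose $J_0<\infty$ and let $Y$ be a solution. Define $R_t=(Y_t/J_t)^\theta\in[0,1]$ on $\{J_t<\infty\}$, and $R_t=0$ elsewhere. Small values of $R_t$ mean that $Y_t$ is much larger than $J_t$.

The first lemma bounds the effect of an infinite bonus paid wherever $R_n$ is not small.

\begin{lemma}\label{lem:loc}
For every $\varepsilon\in(0,1)$,
\[
\liminf_n\ F_n\big(J_n+\infty\one_{\{R_n>\varepsilon\}}\big)^\theta\ \ge\ (1-R_0)J_0^\theta .
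\]
\end{lemma}

\noindent\textbf{Proof.} Fix numbers $\kappa_t\in(0,1)$ such that $\pi_t=\prod_{i<t}\kappa_i$ decreases to some $\pi_\infty>0$. On $\{J_t<\infty\}$ we have $0<\cE_t(J_{t+1}^\theta)<\infty$, and hence $c_t:=y_t/J_t\in(0,1)$. At such a history $h$, take the first $j$ with
\[
\int J_{t+1}(h,\cdot)^\theta\,dP_j\ge\kappa_t\,\cE_t(J_{t+1}^\theta)(h).
\]
Draw the next shock from the probability proportional to $J_{t+1}(h,\cdot)^\theta\,dP_j$. These kernels are Borel and are carried by $\{J_{t+1}<\infty\}$. They define a probability $Q$ on infinite histories under which every $J_t$ is finite almost surely. All expectations in this proof are under $Q$.

For any $X_{t+1}\ge0$, put $x_t=\kappa_t\E_t[(X_{t+1}/J_{t+1})^\theta]$. The choice of $j$ gives $\cE_t(X_{t+1}^\theta)\ge x_t\,\cE_t(J_{t+1}^\theta)$. Thus, if $X_t=y_t+\beta\N_t(X_{t+1})$, then on $\{J_t<\infty\}$
\begin{equation}\label{eq:key}
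X_t/J_t\le c_t+(1-c_t)\,x_t^{1/\theta}.
\end{equation}

\emph{Step 1: $\sum_tc_t=\infty$ almost surely.} Let $X$ be the backward solution from $0$ at date $n$. Jensen's inequality gives $x_t^{1/\theta}\le\kappa_t^{1/\theta}\E_t[X_{t+1}/J_{t+1}]$. Since $\kappa_t^{1/\theta}>1$, iterating \eqref{eq:key} yields
\[
X_t/J_t\le(\pi_\infty/\pi_t)^{1/\theta}\ \E_t\Big[1-\prod_{i=t}^{n-1}(1-c_i)\Big].
\]
As $n\to\infty$ the left side tends to $1$. Therefore
\[
\E\prod_{i\ge t}(1-c_i)\le1-(\pi_\infty/\pi_t)^{1/\alpha},
\]
and the right side tends to $0$ as $t\to\infty$. On $\{\sum_ic_i<\infty\}$ the product tends to $1$. By Fatou's lemma this event is null.

\emph{Step 2: $R_t$ converges almost surely to $0$ or $1$.} If $X_{t+1}\ge J_{t+1}$, then $x_t\in[0,1]$. Raising \eqref{eq:key} to the power $\theta$ and using $(1-z)^{-\alpha}\ge1+\alpha z$, we get
\begin{equation}\label{eq:gain}
(X_t/J_t)^\theta\ge x_t\big[1-c_t(1-x_t^{1/\alpha})\big]^{-\alpha}\ge x_t+\alpha c_tx_t(1-x_t^{1/\alpha}).
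\end{equation}
Take $X=Y$, so that $x_t=\kappa_t\E_tR_{t+1}\le R_t$. Then $\pi_tR_t$ is a bounded supermartingale. Hence $R_t\to R_\infty$ almost surely, and
\[
\pi_\infty\E R_\infty+\sum_t\pi_t\,\E(R_t-x_t)= R_0 .
\]
In particular $\sum_t(R_t-x_t)<\infty$ almost surely. So $x_t\to R_\infty$ and, by \eqref{eq:gain}, $\sum_tc_tx_t(1-x_t^{1/\alpha})<\infty$. Step 1 forces $R_\infty\in\{0,1\}$. It follows that $Q(R_\infty=0)\ge1-R_0/\pi_\infty$.

\emph{Step 3.} Let $X$ be the backward solution from $J_n+\infty\one_{\{R_n>\varepsilon\}}$. Iterating the inequality $(X_t/J_t)^\theta\ge x_t$ from \eqref{eq:gain} gives
\[
(X_0/J_0)^\theta\ge\pi_nQ(R_n\le\varepsilon)\longrightarrow\pi_\infty Q(R_\infty=0)\ge\pi_\infty-R_0 .
\]
The left side does not depend on $(\kappa_t)$, and $\pi_\infty$ can be taken arbitrarily close to $1$.\eop

\medskip
The second lemma makes date $n$ account for a fixed part of date-$0$ utility, however large $n$ is.

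\begin{lemma}\label{lem:amp}
Let $n\ge1$, $X\ge y_n$, $F_n(X)<\infty$ and $\delta>0$. There is a Borel set $H\subseteq S^n$ such that
\[
F_n(X+\infty\one_H)=(1+\delta)F_n(X),\qquad G_n(X+\infty\one_H)\ge\delta F_n(X).
\]
\end{lemma}

\noindent\textbf{Proof.} Let $(X_t)$ be the backward solution from $X$. For $t<n$ we have $X_t-y_t\ge\beta\N_t(y_{t+1})>0$. Put $\lambda_0=1$. Put $\lambda_{t+1}=\lambda_tX_t/(X_t-y_t)$ on $\{X_t<\infty\}$, and $\lambda_{t+1}=\lambda_t$ elsewhere. Since $\lambda_{t+1}$ is known at date $t$, homogeneity gives
\[
\beta\N_t(\lambda_{t+1}X_{t+1})=\lambda_tX_t,\qquad
y_t+\beta\N_t\big((1+\delta\lambda_{t+1})X_{t+1}\big)=(1+\delta\lambda_t)X_t .
\]
Both identities also hold where $X_t=\infty$. Hence
\[
G_n(\lambda_nX)=X_0,\qquad F_n\big((1+\delta\lambda_n)X\big)=(1+\delta)X_0 .
\]
Since $X^\theta\le y_n^\theta$, Lemma~\ref{lem:div} provides a set $A$ with
\[
\cE_{n-1}(X^\theta\one_A)=(1+\delta\lambda_n)^\theta\,\cE_{n-1}(X^\theta).
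\]
Let $H$ be its complement. Then $\N_{n-1}(X+\infty\one_H)=\N_{n-1}((1+\delta\lambda_n)X)$, and both claims follow.\eop

\medskip
We now combine the lemmas.

\medskip\noindent\textbf{Claim.} \emph{Suppose $R_0<1$, and let $\gamma\in(0,1)$. For every sufficiently large $n$ there are a Borel set $H\subseteq S^n$ and a constant $b>0$ with the following property. Let $y'$ be obtained by adding $b\one_H$ to $y_n$. Let $J'$ be its least solution, and let $Y'$ be its solution that equals $Y$ after date $n$. Then}
\[
(J_0')^\theta\ge(1-\gamma)(1-R_0)J_0^\theta,\qquad R_0':=(Y_0'/J_0')^\theta\le\gamma .
\]

To prove this, choose $\delta>0$ with $(1+\delta)^\theta>1-\gamma$. Then choose $\varepsilon\in(0,1)$ with $\delta\varepsilon^{1/\theta}>(1+\delta)\gamma^{1/\theta}$. Put $H_1=\{R_n>\varepsilon\}$ and $X=J_n+\infty\one_{H_1}$. By Lemma~\ref{lem:loc}, for all large $n$ the number $L=(1+\delta)F_n(X)$ satisfies
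\[
L^\theta\ge(1-\gamma)(1-R_0)J_0^\theta>0 .
\]
Let $H_2$ be the set given by Lemma~\ref{lem:amp}, and let $H=H_1\cup H_2$. For every $b$,
\[
J_0'=F_n(J_n+b\one_H)\le F_n(X+\infty\one_{H_2})=L,
\]
which gives the first inequality.

Outside $H$ we have $Y_n\ge\varepsilon^{1/\theta}J_n$. Therefore
\[
F_n(Y_n+\infty\one_H)\ge\varepsilon^{1/\theta}G_n(X+\infty\one_{H_2})\ge\delta\varepsilon^{1/\theta}F_n(X)>\gamma^{1/\theta}L .
\]
By \eqref{eq:cont}, $Y_0'=F_n(Y_n+b\one_H)\ge\gamma^{1/\theta}L\ge\gamma^{1/\theta}J_0'$ for $b$ large. This proves the Claim.

By hypothesis $Y_0>J_0$, so $R_0<1$. Apply the Claim repeatedly, with $\gamma=2^{-k}$ and a date $n_k>n_{k-1}$ at the $k$th step. We obtain increasing plans $y^k$, with least solutions $J^k$ and solutions $Y^k$. The plans belong to $\cC$ because $\theta<0$. They satisfy
\[
(J_0^k)^\theta\ge(1-R_0)J_0^\theta\prod_{i\ge1}(1-2^{-i})^2>0,\qquad Y_0^k\ge2^{k/\alpha}J_0 .
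\]
Thus $\sup_kJ_0^k<\infty$ and $Y_0^k\to\infty$.

Each date is modified at most once, so $\overline y=\lim_ky^k$ is a plan in $\cC$. Each finite-horizon value of $\overline y$ is also a finite-horizon value of some $y^k$. Hence $J(\overline y)\le\sup_kJ_0^k<\infty$.\eop

\medskip
For Remark~\ref{rem:domain}, note that the bonus $b\one_H$ can be replaced by $b\,y_n\one_H$ without any other change in the proof. We make this choice there. Then $y'\le(1+b)y$, so $J'\le(1+b)J$ at every history, and the plans remain in $\D^\circ$.

\subsubsection{Proof of Theorem~\ref{thm:high}}

Let $V$ be monotone and nondegenerate. Outside $\D$ we have $V=U^*$ by Proposition~\ref{prop:exist}. Suppose $V(C)\ne U^*(C)$ for some $C\in\D$, and apply Proposition~\ref{prop:expose} to $U_t(h)=V(C^h)$. The plans $C^k$ and $C$ have the same continuations after date $n_k$, so $V(C^k)=U_0^k$. Monotonicity gives $V(\overline C)^r\ge(U_0^k)^r\to\infty$. Since $\overline C\in\D$, this contradicts nondegeneracy.\eop

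\subsubsection{Proof of Theorem~\ref{thm:low}}

Fix disjoint Borel sets $I_k\subseteq S$, $k\ge1$, with $e_k:=\cE(\one_{I_k})\in(0,1]$. They exist by (i).

\emph{Part 1.} Let $V$ be nondegenerate and write $Y(y)=V(C)^r$. We first show that, for some constant $K$,
\begin{equation}\label{eq:bound}
Y(y)\le K\big(1+J(y)\big)\qquad\text{for every plan in }\cC .
\end{equation}
Otherwise there are plans $y^k$ with
\[
m_k:=(1+J(y^k))^\theta<\infty,\qquad Y(y^k)^\theta\ge4^km_k/e_k .
\]
By Lemma~\ref{lem:div}, choose $A_k\subseteq I_k$ with $\cE(\one_{A_k})=2^{-k}e_k/m_k$. Let $y$ be the plan with $y_0=1$ whose continuation is $y^k$ if the first shock is in $A_k$, and the constant plan $1$ otherwise. Then
\[
\cE(y_1^\theta)\le\cE(J_1^\theta)\le1+(1-\beta)^{-\theta},
\]
so this plan is in $\D$. But $\cE(Y_1^\theta)\ge2^k$ for every $k$, so $Y(y)=\infty$. This contradiction proves \eqref{eq:bound}.

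Let $q=\min\{1,\theta\}$. Minkowski's inequality in each $L^{\theta/q}(P_j)$, and its reverse for the exponent $q$ in $\mathbb R^2_+$, give
\begin{equation}\label{eq:mink}
\begin{aligned}
\N\big((f^q+g^q)^{1/q}\big)^q&\le\N(f)^q+\N(g)^q,\\
\big(x+(z^q+w^q)^{1/q}\big)^q&\le(x+z)^q+w^q\qquad(x,z,w\ge0).
\end{aligned}
\end{equation}
By backward induction,
\begin{equation}\label{eq:split}
F_n(X)^q\le F_n(0)^q+G_n(X)^q .
\end{equation}
Now \eqref{eq:bound} gives $Y_n^q\le K^q(1+J_n^q)$. Using \eqref{eq:split} and the first line of \eqref{eq:mink},
\[
Y_0^q\le J_0^q+K^q\big(\beta^{nq}+G_n(J_n)^q\big).
\]
If $G_n(J_n)\to0$, then $Y_0\le J_0$, and so $Y_0=J_0$.

\emph{Part 2.} For $K\ge1$ we have $KJ_t\ge y_t+\beta\N_t(KJ_{t+1})$. Hence $F_n(KJ_n)$ decreases in $n$. Call the limit $Y^K(y)$. It is monotone and homogeneous in $y$, Borel along histories, and satisfies $J\le Y^K\le KJ$.

The function $Y^K$ solves \eqref{eq:Y}. Where $J_t<\infty$ this follows from (ii), and where $J_t=\infty$ both sides are infinite. So each $Y^K$ defines a nondegenerate utility function.

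The sequence $G_n(J_n)$ is decreasing. Suppose its limit $\ell$ is positive at a plan $y$ in $\D$. As a function of $K$, the value $Y^K(y)$ is nondecreasing and $Y^K(y)/K$ is nonincreasing, so it is continuous. Since $Y^K(y)\ge K\ell$, it takes a continuum of values.

\emph{Part 3.} Here $\N$ is a composition of power means with positive exponents $s/r$ and $\eta/r$, where $\eta=s$ for Kreps--Porteus. Let $p=\max\{1,s/r,\eta/r\}$. Power means with exponent at most one are superadditive. Hence both inequalities in \eqref{eq:mink} are reversed when $q$ is replaced by $p$, and so is \eqref{eq:split}. Taking $X=J_n$ gives
\[
G_n(J_n)^p\le J_0^p-F_n(0)^p\longrightarrow0
\]
at every plan in $\D$.\eop

\subsubsection{Proof of Theorem~\ref{thm:unit}}

Put $u=(1-\beta)\log C$ and $\Phi(X)=\log\M(e^X)$. The recursion for log utility is $v_t=u_t+\beta\Phi_t(v_{t+1})$. In this proof $F_n$ denotes its backward solution. The map $\Phi$ is monotone and concave, and $\Phi(X+c)=\Phi(X)+c$. It is finite on finite nonnegative functions. It is continuous along decreasing sequences, and along increasing nonnegative sequences.

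For $u\ge0$, the limit $j(u)=\lim_nF_n(0)$ is therefore the least nonnegative solution, and $\log U^+=j(u^+)$. Since $j_t(u^+)\ge u_t+\beta\Phi_t(j_{t+1}(u^+))$, the sequence $F_n(j_n(u^+))$ decreases. Its limit $v^*=\log U^*$ is a solution. It is monotone and law invariant, and it equals $j$ on nonnegative plans.

Let $v=\log V$, where $V$ is any utility function as in the theorem.

\emph{Step 1: $v\ge v^*$.} Let $K=\sup_{\D_0}(v^*-v)$, and suppose $K=\infty$. A change in $u_0$ shifts $v$ and $v^*$ by the same amount. So, with $I_k$ and $e_k$ as above, there are plans $u^k\in\D_0$ with $v^*(u^k)=0$ and $e_k\exp(a\,v(u^k))\ge k$.

Let $u$ have $u_0=0$, continuation $u^k$ on $I_k$, and continuation zero elsewhere. Then $j(u^+)<\infty$ and $v^*(u)=0$, so $u\in\D_0$. But $\cE(e^{av_1})=\infty$, so $v(u)=-\infty$, a contradiction. Thus $K<\infty$. The recursion now gives $K\le\beta K$, so $K\le0$.

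\emph{Step 2: there is $K\ge1$ with $v\le K(1+j)$ on the nonnegative plans in $\D_0$.} Otherwise choose nonnegative $u^k\in\D_0$ with
\[
v(u^k)\ge k(2/\beta)^k\big(1+j(u^k)\big).
\]
Let $m_k$ be the least integer $m\ge k$ with $\beta^m(1+j(u^k))\le2^{-k}$. By minimality, $\beta^{m_k}(1+j(u^k))\ge(\beta/2)^k$. Let $w^k$ be the plan that is zero before date $m_k$ and then starts $u^k$. Then
\[
j(w^k)\le2^{-k},\qquad v(w^k)=\beta^{m_k}v(u^k)\ge k .
\]

Take Borel maps $\chi_k:[0,1]\to[0,1]$ that are independent and uniform under Lebesgue measure, and put $\tau_k(\xi,\xi')=(\chi_k\xi,\chi_k\xi')$. By independence, both integrals in \eqref{eq:smooth} factor. Hence, for $f_k\ge0$,
\begin{equation}\label{eq:add}
\Phi\Big(\sum_kf_k\circ\tau_k\Big)=\sum_k\Phi(f_k),
\end{equation}
first for finite sums and then for infinite sums by continuity.

Let $z=\sum_kw^k\circ\tau_k$. At each date this is a finite sum. By \eqref{eq:add}, the process $\sum_kj_t(w^k\circ\tau_k)$ is a nonnegative solution for $z$. It is finite at every history, because the terms with $k>t$ are at most $\beta^{-t}2^{-k}$. Thus $z\in\D_0$. Monotonicity and law invariance give $v(z)\ge v(w^k\circ\tau_k)\ge k$ for all $k$, a contradiction.

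\emph{Step 3: $v\le v^*$.} For nonnegative $u\in\D_0$, Step 2 and the concavity of $F_n$ give
\[
v_0\le K\beta^n+F_n(Kj_n)\le K\beta^n+Kj_0-(K-1)F_n(0)\longrightarrow j_0 .
\]
For general $u\in\D_0$ we have $u^+\in\D_0$. By monotonicity and the case just treated, $v_n(u)\le j_n(u^+)$. Hence $v(u)\le F_n(j_n(u^+))\to v^*(u)$.\eop

\subsubsection{Proof of Proposition~\ref{prop:many}}

By the law of large numbers there are integers $L_k\ge1$ and Borel sets $B_k\subseteq S^{L_k}$ with
\[
P^{\otimes L_k}(B_k)\le2^{-k-1},\qquad(P')^{\otimes L_k}(B_k)\ge1/2 .
\]
Split the shocks into consecutive blocks of lengths $L_1,L_2,\dots$, and let $n_k=L_1+\dots+L_k$. Let $E_k\subseteq S^{n_k}$ be the event that $k$ is the first index whose block lies in $B_k$. Define $y_t=1+\beta^{-t}\one_{E_k}$ if $t=n_k$, and $y_t=1$ at all other dates.

Along any path at most one $E_k$ occurs. Since $\N(f)\le\sup f$, backward induction gives $J_0\le1+(1-\beta)^{-1}$. So the plan is in $\D$.

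Now use $P$ in the first $k-1$ blocks and $P'$ in block $k$. Under this product measure $E_k$ has probability at least $1/4$. Therefore $G_{n_k}(J_{n_k})^\theta\ge G_{n_k}(y_{n_k})^\theta\ge1/4$ for every $k$.\eop

\setcounter{section}{18}
\section{Supplemental Appendix}

\subsection{The certainty equivalents}\label{app:ex}

Finite families of measures satisfy (ii) by dominated convergence. An arbitrary set of densities with respect to one probability $P$ can be replaced by a countable subset that is dense in $L^1(P)$. The two suprema agree on bounded functions, and hence on all nonnegative functions by monotone convergence.

If the densities lie between two positive constants, then $\cE$ is equivalent to the $L^1(P)$ norm, and (ii) follows. Disappointment aversion with coefficient $d>0$ and $s<0$ is a special case. Its certainty equivalent $m$ solves $\E[(X^s-m^s)(1+d\one_{\{X<m\}})]=0$. Equivalently, $m^s$ is the maximum of $\E[wX^s]/\E[w]$ over $1\le w\le1+d$.

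For smooth ambiguity, $\cE$ is the mixed Lebesgue norm with exponents $\eta/a\ge1$ and $s/a\ge1$. H\"older's inequality and its equality case, applied to each integral, represent this norm as a supremum over integrable densities. Property (ii) follows from dominated convergence, applied twice.

\subsection{Unit risk aversion}\label{app:log}

Let $\M(X)=\exp\E\log X$ under an atomless probability.

\paragraph{Non-unit EIS.} Let $\cC$ consist of the plans with $\E_t|\log C_{t+1}|<\infty$ everywhere. Then $\N=\M$, and \eqref{eq:cont} and Proposition~\ref{prop:exist} hold as before. We show that $U^*$ is the only nondegenerate utility function.

Given $y$ with $J(y)<\infty$, let $\widetilde y$ have $\widetilde y_0=1$ and continue with $y$ or with the constant plan $(1-\beta)/J(y)$, each with probability $1/2$. Then
\[
J(\widetilde y)=1+\beta,\qquad Y(\widetilde y)\ge\beta\big(Y(y)/J(y)\big)^{1/2}.
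\]
If $Y/J$ were unbounded on $\D$, we could find such plans with $Y(\widetilde y^k)\ge\exp(2^k)$. The plan that continues with $\widetilde y^k$ with probability $2^{-k}$ would have $J<\infty=Y$. Hence $Y\le KJ$ for some $K\ge1$. The geometric mean is concave, so
\[
Y_0\le F_n(KJ_n)\le KJ_0-(K-1)F_n(0)\longrightarrow J_0 .
\]

\paragraph{Unit EIS.} The recursion is $v_t=u_t+\beta\E_tv_{t+1}$, with $v_{t+1}$ integrable. The domain consists of the plans all of whose continuations have $\|u\|:=\E\sum_t\beta^t|u_t|<\infty$. Let $v$ be real-valued on this domain.

Suppose $|v(u^k)|\ge4^k(1+\|u^k\|)$ for a sequence of plans. Continue with $u^k$ with probability $2^{-k}/(1+\|u^k\|)$, and with zero otherwise. This plan is in the domain, but $v_1$ is not integrable. Hence $|v|\le K(1+\|u\|)$ for some $K$. It follows that $\beta^n\E v_n\to0$, and so $v=\E\sum_t\beta^tu_t$.

\subsection{Calculations for the learning model}

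We prove Proposition~\ref{prop:learn}. Write a separable solution as $Y_t=y_tf(p_t)^{1/\theta}$, and let $g$ denote log growth. Equation \eqref{eq:Y} becomes $f=\psi(\mathbf Kf)$, where
\[
\mathbf Kf(p)=\beta^\theta\,\E\big[e^{sg_{t+1}}f(p_{t+1})\mid p_t=p\big],\qquad\psi(z)=(1+z^{1/\theta})^\theta .
\]
The function $\psi$ is continuous and increasing, $\psi(z)\le\min\{z,1\}$, and $\psi(z)/z\to1$ as $z\downarrow0$.

Let $d_i$ be the $N(\mu_i,\sigma^2)$ density, and let $m_x(p)=p^x(1-p)^{1-x}$. Bayes' rule gives
\[
\mathbf Km_x=\Big(\beta^\theta\int e^{sg}d_1(g)^xd_2(g)^{1-x}\,dg\Big)m_x=k(x)\,m_x .
\]
Since $k(0),k(1)>1$, for small $\delta\in(0,1)$ each of the functions $\delta$, $\delta p$ and $\delta(1-p)$ satisfies $f\le\psi(\mathbf Kf)$. The function $f^*$ corresponding to $U^*$ is the limit of the iterates from $1$. Hence $f^*\ge\delta$.

Next let
\[
\overline f(p)=p+B\sqrt{p(1-p)},\qquad B=\max\Big\{1,\frac{k(1)-1}{1-k(1/2)}\Big\}.
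\]
For $p\le1/2$ we have $\mathbf K\overline f\le\overline f$, and for $p\ge1/2$ we have $\overline f\ge1$. Thus $\psi(\mathbf K\overline f)\le\overline f$. The iterates from $\delta p$ therefore increase to a solution $f_1$ with $\delta p\le f_1\le\overline f$. By symmetry there is a solution $f_2\ge\delta(1-p)$ that tends to $0$ as $p\to1$.

The functions $f^*$, $f_1$ and $f_2$ are positive, and they are distinguished by their behavior at $0$ and $1$. The statements about $\varphi=(1-\beta)^{1/r}f^{1/s}$ follow. For each of the three, $\mathbf K^nf$ is at least $\delta p\,k(1)^n$ or $\delta(1-p)k(0)^n$. Hence $G_n(Y_n)=y_0(\mathbf K^nf)^{1/\theta}\to0$, which is \eqref{eq:T}.\eop

\subsection{Calculations for the long-run risk model}

We prove Proposition~\ref{prop:BY}, in the notation of the proof of Theorem~\ref{thm:unit}. Every continuation is the same model with a different initial condition, so it is enough to consider date $0$. Put $\overline v_t=\log C_t+A+bx_t$. Since $\Phi\le\E$, there is a constant $K$ with
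\begin{equation}\label{eq:j}
0\le j_t(u^+)\le\E_t\sum_{k\ge0}\beta^k|u_{t+k}|\le K\big(1+|\log C_t|+|x_t|\big).
\end{equation}

Gaussian integration gives $F_n(0)=\ell_n\log C_0+b_nx_0+A_n$, where $\ell_0=b_0=A_0=0$ and
\begin{gather*}
\ell_{n+1}=1-\beta+\beta\ell_n,\qquad b_{n+1}=\beta(\ell_n+\rho b_n),\\
A_{n+1}=\beta\Big(A_n+\ell_n\mu+\frac s2\big(\ell_n^2\sigma^2+b_n^2\sigma_x^2\big)\Big).
\end{gather*}
These coefficients converge to the fixed point $(1,b,A)$. Hence $\overline v$ is a solution, and $v_0^*\ge\lim_nF_n(0)=\overline v_0$. Together with \eqref{eq:j}, this shows that $C\in\D_0$.

For the reverse inequality, let $Q$ have one-period densities proportional to $e^{s\overline v_{t+1}}$. Under $Q$ the shocks are independent normals with unit variance and means $s\sigma$ and $sb\sigma_x$. Jensen's inequality gives
\[
\Phi_t(X)-\Phi_t(\overline v_{t+1})=\frac1s\log\E_t^Qe^{s(X-\overline v_{t+1})}\le\E_t^Q(X-\overline v_{t+1}).
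\]
Iterating,
\[
F_n\big(j_n(u^+)\big)\le\overline v_0+\beta^n\,\E^Q\big(j_n(u^+)-\overline v_n\big).
\]
By \eqref{eq:j} the last expectation is $O(n)$. Therefore $v_0^*\le\overline v_0$.\eop

\end{document}
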